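\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\rlct}{RLCT}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[Factor Analysis Beyond Genericity]{Learning Coefficients for Factor Analysis\\ Beyond Genericity}
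\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The learning coefficient of a singular statistical model determines the penalty term in the asymptotic expansion of its marginal likelihood. For factor analysis with $p$ observed variables and $k$ factors, Drton, Gross, Kosta, Leykin, McCormack, Sullivant and Windisch gave a formula for this invariant at a generic covariance matrix with $r$ factors. We determine the generic learning coefficient and its order for all $r\le k\le p$, which confirms that formula in one region and corrects it in the other. Our main result removes the genericity assumption. At every covariance matrix with exactly $r$ factors, each redundant factor raises the learning coefficient by $(p-r)/4$, provided that $p-k\ge\max\{2r-1,3\}$, and this bound on $p-k$ is optimal. Finally, we show that the real log canonical threshold of any polynomial ideal can be read off from a learning coefficient of a factor analysis model.
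\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Bayesian model selection compares statistical models through their marginal likelihoods. For a regular model of dimension $d$ and a sample of size $n$, the log-marginal likelihood behaves like the maximal log-likelihood minus $\frac d2\log(n)$. Watanabe showed that for a singular model the penalty becomes $\ell\log(n)-(m-1)\log\log(n)$, where the \emph{learning coefficient} $\ell$ and its \emph{order} $m$ depend on the true distribution and are given by a real log canonical threshold \cite{Wat09}. These invariants are the input of the singular Bayesian information criterion (sBIC) of \cite{DP17}. They are known for few families of models, among them reduced rank regression \cite{AW05} and probabilistic principal component analysis \cite{DMW26}.

This paper concerns factor analysis. The model $\cM_k$ with $p$ observed variables and $k\le p$ factors consists of the centered normal distributions with covariance matrix
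\[
\Sigma_k(\psi,\Lambda)=\diag(\psi)+\Lambda\Lambda^T,\qquad \psi\in\R^p_{>0},\quad \Lambda\in\R^{p\times k}.
\]
Its dimension is the smaller of $d_k=(k+1)p-\binom k2$ and $p(p+1)/2$, see \cite{DSS07}. We write $\ell_k(\Sigma_0)$ and $m_k(\Sigma_0)$ for the learning coefficient and the order of $\cM_k$ at $\Sigma_0\in\cM_k$, and we set $\cM_{-1}=\emptyset$.

A systematic study of these numbers was begun by Drton, Gross, Kosta, Leykin, McCormack, Sullivant and Windisch. Their main theorem \cite[Theorem 1.1]{DGK} states that, for all $r\le k$ and generic $\Sigma_0\in\cM_r$, the order is $1$ and the learning coefficient is
\begin{equation}\label{eq:lbar}
\bar\ell_{kr}\coloneqq\frac{p(k+2)+r(p-k+1)}{4}.
\end{equation}
The proof of \cite[Theorem 4.8]{DGK} replaces the centered noise variances by squares. This substitution covers only one orthant, so the argument bounds the learning coefficient only from above. Some restriction on $(p,k,r)$ is in fact needed, as one can already see from the special cases in \cite[Lemma 3.4 and Corollary 5.6]{DGK}. Our first theorem settles the generic case in the whole range.

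\begin{theorem}\label{thm:generic}
Let $0\le r\le k\le p$. There is a non-empty Zariski open set of matrices $L\in\R^{p\times r}$ such that, for all $\psi\in\R^p_{>0}$, the matrix $\Sigma_0=\diag(\psi)+LL^T$ satisfies
\[
\ell_k(\Sigma_0)=\min\left\{\bar\ell_{kr},\frac{p(p+1)}4\right\}
\]
and
\[
m_k(\Sigma_0)=
\begin{cases}
p&\text{if $r=0$ and $k=p-1$,}\\
2&\text{if $0<r<k$ and $(p-k)(p-r)=p+r$,}\\
1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The minimum equals $\bar\ell_{kr}$ exactly when $(p-k)(p-r)\ge p+r$. In particular, the statement of \cite{DGK} is correct whenever $d_k\le p(p+1)/2$. On the other hand, for $(p,k,r)=(5,3,2)$ the learning coefficient is $30/4$ and not $31/4$, and for $(p,k,r)=(6,4,2)$ the order is $2$.

Loading matrices of interest often have zero entries or proportional rows, and then they need not be generic. All singularity types of the one-factor model are determined in \cite[Section 5.1]{DGK}. Our main theorem allows any number of factors and makes no genericity assumption.

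\begin{theorem}\label{thm:main}
Let $0\le r\le k\le p-2$, and let $\Sigma_0\in\cM_r\setminus\cM_{r-1}$ be arbitrary.
\begin{enumerate}
\item We have
\[
\bar\ell_{kr}-\frac r2\;\le\;\ell_k(\Sigma_0)\;\le\;\ell_r(\Sigma_0)+\frac{(p-r)(k-r)}4\;\le\;\bar\ell_{kr}.
\]
\item If $p-k\ge\max\{2r-1,3\}$, then
\begin{equation}\label{eq:additive}
\ell_k(\Sigma_0)=\ell_r(\Sigma_0)+\frac{(p-r)(k-r)}4.
\end{equation}
If $p-k>\max\{2r-1,3\}$, then also $m_k(\Sigma_0)=m_r(\Sigma_0)$.
\end{enumerate}
\end{theorem}

Generically $\ell_r(\Sigma_0)=d_r/2$ in this range, and \eqref{eq:additive} reduces to \eqref{eq:lbar}. In general, \eqref{eq:additive} says that the difference $\bar\ell_{kr}-\bar\ell_{rr}$ of the generic coefficients is the true difference at \emph{every} $\Sigma_0$, even where neither coefficient takes its generic value. The theorem also identifies the matrices at which \eqref{eq:lbar} holds (Corollary~\ref{cor:locus}). Both parts are sharp. The lower bound in (1) is attained for all $p,k,r$. For $1\le r<k$ and $p\ge 2r+1$, the condition on $p-k$ in (2) is necessary as well as sufficient for \eqref{eq:additive} to hold at all $\Sigma_0$ (Proposition~\ref{prop:sharp}).

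One would like to complete \eqref{eq:additive} by a closed formula for $\ell_r(\Sigma_0)$. Our last theorem shows that such a formula would have to compute the threshold of every polynomial ideal.

\begin{theorem}\label{thm:universal}
Let $\cJ\subseteq\R[\xi_1,\dots,\xi_N]$ be a non-zero ideal that vanishes at the origin, with $\rlct_0(\cJ)=(\lambda,m)$. There is an $r$ such that, for all $k\ge r$ and $p\ge k+2r$, some $\Sigma_0\in\cM_r\setminus\cM_{r-1}$ satisfies
\[
\ell_k(\Sigma_0)=\bar\ell_{kr}-\frac{N-\lambda}2\quad\text{and}\quad m_k(\Sigma_0)=m.
\]
\end{theorem}

Several earlier results are close to ours. The upper bound $\bar\ell_{kr}$ at generic points is \cite[Corollary 4.6]{DGK}, and our use of Schur complements is a variant of the LQ-coordinates of that paper. Learning coefficients of partitioned noise models, a class that contains factor analysis, are studied in \cite{DMW26}. For diagonal $\Sigma_0$, Xie \cite{Xie26} found the complex log canonical threshold of the off-diagonal equations, which can be smaller than the real one. Sard's theorem was applied to the rank reduction problem of factor analysis by Shapiro \cite{Sha82}. Tun\c{c}el, Vavasis and Xu \cite{TVX22} encoded the solvability of polynomial systems in diagonal plus low-rank decompositions. Theorem~\ref{thm:universal} is an analogue for thresholds, and its proof borrows one of their devices.

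The paper has the following structure. Section~\ref{section:preliminaries} expresses thresholds through volumes, and Section~\ref{section:local} applies this to factor analysis. Theorem~\ref{thm:generic} is proved in Section~\ref{section:generic} and Theorem~\ref{thm:main} in Section~\ref{section:arbitrary}. In Section~\ref{section:distinguished}, we describe the exact genericity assumption, show sharpness, and prove Theorem~\ref{thm:universal}.

\section{Preliminaries on thresholds and volumes}\label{section:preliminaries}

Throughout, $\|\cdot\|$ is the largest absolute value of an entry of a vector or matrix. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The space $\R^0$ has volume $1$.

\subsection{Real log canonical thresholds}

Let $f$ be a real analytic map with $f(x)=0$. We write $\rlct_x(f)=(\lambda,m)$ for the real log canonical threshold at $x$ of the ideal generated by the components of $f$, together with its multiplicity. The normalization is that of \cite{Lin17,DGK}, with amplitude $1$. Thus $\lambda$ is the supremum of all $\beta$ such that $\|f\|^{-\beta}$ is integrable near $x$. The zero ideal is assigned the pair $(0,1)$. Pairs are ordered so that $(\lambda,m)\le(\lambda',m')$ if $\lambda<\lambda'$, or if $\lambda=\lambda'$ and $m\ge m'$.

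\begin{fact}[Volumes, {\cite[Section 7.1]{Wat09}, \cite[Section 3]{LUSB14}}]\label{fact:volume}
If $\rlct_x(f)=(\lambda,m)$, then every sufficiently small neighborhood $\Omega$ of $x$ satisfies
\[
\vol\{\omega\in\Omega:\|f(\omega)\|\le\eps\}\asymp\eps^\lambda\log(1/\eps)^{m-1}\qquad(\eps\to0).
\]
\end{fact}

\begin{fact}[Calculation rules, {\cite{Lin17}, \cite[Section 2]{DGK}}]\label{fact:rules}
The pair $\rlct_x(f)$ is invariant under analytic changes of coordinates, and $\rlct_x(f)\le\rlct_y(f)$ for all zeros $y$ near $x$. If $(x_1,\dots,x_c,z)$ are coordinates and $f(0,0)=0$, then
\[
\rlct_0\big(x_1,\dots,x_c,f(x,z)\big)=(c,0)+\rlct_0\big(f(0,z)\big).
\]
\end{fact}

\subsection{Two elementary estimates}

The first estimate is the sublevel set form of van der Corput's lemma.

\begin{fact}[{\cite[Section 2]{CCW99}}]\label{fact:sublevel}
Let $l\ge1$. If a smooth function $f$ on an interval satisfies $|f^{(l)}|\ge c>0$, then $\vol\{|f|\le\eps\}\le C_l(\eps/c)^{1/l}$, where $C_l$ depends only on $l$.
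\end{fact}

A polynomial is \emph{multi-affine} if it has degree at most one in each variable. The second assertion below is a real version of \cite[Lemma 3.3]{BMW24}.

\begin{lemma}\label{lemma:multiaffine}
Let $0\le\beta<1$ and let $I$ be a compact interval. Then
\[
\int_I|b+ct|^{-\beta}\,dt\lesssim(|b|+|c|)^{-\beta}\qquad\text{for all }(b,c)\ne(0,0).
\]
Moreover, $|P|^{-\beta}$ is locally integrable for every multi-affine polynomial $P\neq0$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $|b|+|c|=1$. If $|c|$ is small, the integrand is bounded. Otherwise, substitute $u=b+ct$. For the second assertion, write $P=P_0+t_1P_1$ with $P_0,P_1$ free of $t_1$, integrate over $t_1$, and apply induction to a non-zero one of $P_0,P_1$.
\end{proof}

\section{Local structure of factor analysis models}\label{section:local}

Let $\cS^q$ be the space of symmetric $(q\times q)$-matrices, and let $\nu_q=q(q+1)/2$ be its dimension. For $S\in\cS^q$, we write $\off(S)$ for the vector of entries above the diagonal. In the rest of the paper,
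\[
a\coloneqq\frac{p-k-1}2.
\]

\subsection{Learning coefficients and reduced matrices}

By \cite[Theorem 3.2]{DGK},
\begin{equation}\label{eq:definition}
(2\ell_k(\Sigma_0),m_k(\Sigma_0))=\min\ \rlct_{(\psi,\Lambda)}(\Sigma_k-\Sigma_0),
\end{equation}
where the minimum is over all $(\psi,\Lambda)\in\R^p_{>0}\times\R^{p\times k}$ with $\Sigma_k(\psi,\Lambda)=\Sigma_0$. As suggested there, we take \eqref{eq:definition} as the definition. In particular, boundary points with some $\psi_i=0$ do not take part. The minimum exists because, by resolution of singularities, a polynomial ideal has only finitely many local thresholds.

\begin{defn}
A \emph{reduced matrix} of $\Sigma_0$ is a positive semidefinite matrix $M=\Sigma_0-\diag(\psi)$ with $\psi\in\R^p_{>0}$. If $\rank M\le k$, we set $\rho_k(M)=\rlct_{(\psi,\Lambda)}(\Sigma_k-\Sigma_0)$, where $\Lambda\in\R^{p\times k}$ satisfies $\Lambda\Lambda^T=M$.
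\end{defn}

These matrices $\Lambda$ form one orbit of the orthogonal group, so $\rho_k(M)$ is well defined. Note that $\Sigma_0\in\cM_r\setminus\cM_{r-1}$ if and only if $r$ is the least rank of a reduced matrix.

For $S\in\cS^q$, $h\ge0$ and $\eps>0$, put
\[
W_{q,h}(S;\eps)=\eps^{-\nu_q}\vol\{Y\in\R^{q\times h}:\|YY^T-S\|\le\eps\}.
\]
Rescaling $Y$ gives
\begin{equation}\label{eq:scaling}
W_{q,h}(\tau S;\tau\eps)=\tau^{qh/2-\nu_q}\,W_{q,h}(S;\eps)\qquad(\tau>0).
\end{equation}
The map $\Lambda\mapsto\Lambda\Lambda^T$ is proper. We may therefore apply Fact~\ref{fact:volume} to a finite cover of the orbit. If $\rho_k(M)=(\lambda,m)$, we obtain
\begin{equation}\label{eq:VM}
V_M(\eps)\coloneqq\eps^{\nu_p}\int_\Omega W_{p,k}(M+\diag(\delta);\eps)\,d\delta\asymp\eps^\lambda\log(1/\eps)^{m-1}
\end{equation}
for every sufficiently small neighborhood $\Omega$ of $0\in\R^p$.

\subsection{Schur complements}\label{subsection:schur}

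Let $A\subseteq[q]=\{1,\dots,q\}$ have complement $B$, and suppose that $S_{AA}$ is invertible. The Schur complement $S/A=S_{BB}-S_{BA}S_{AA}^{-1}S_{AB}$ has rank equal to $\rank S-|A|$. The differential of $S\mapsto S/A$ is
\begin{equation}\label{eq:differential}
X\longmapsto P^TXP,\qquad P=\begin{pmatrix}-S_{AA}^{-1}S_{AB}\\ I\end{pmatrix}.
\end{equation}
If $\rank S=|A|$, then $S/A=0$ and the columns of $P$ form a basis of $\ker S$.

\begin{lemma}\label{lemma:schur}
Let $|A|=s\le h$, and write $G=YY^T$ for $Y\in\R^{q\times h}$.
\begin{enumerate}
\item There is a constant $c>0$ such that, for all measurable $f\ge0$,
\[
\int f(G_{AA},G_{BA},G/A)\,dY=c\int f(X,X',ZZ^T)\det(X)^{(h-q-1)/2}\,dX\,dX'\,dZ,
\]
where $X\in\cS^s$ is positive definite, $X'\in\R^{(q-s)\times s}$ and $Z\in\R^{(q-s)\times(h-s)}$.
\item Let $S_0\in\cS^q$ with $(S_0)_{AA}$ positive definite. There is a constant $C$ such that, for $S$ near $S_0$ and small $\eps$,
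\[
W_{q-s,h-s}(S/A;\eps/C)\lesssim W_{q,h}(S;\eps)\lesssim W_{q-s,h-s}(S/A;C\eps).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix the rows $Y_A$, which we may assume to be independent. Split each row of $Y_B$ into its components in the row space of $Y_A$ and in the orthogonal complement. Let $Z$ collect the latter components in an orthonormal basis. Then $G/A=ZZ^T$ and $dY_B=\det(G_{AA})^{-(q-s)/2}\,dG_{BA}\,dZ$. The image of $dY_A$ under $Y_A\mapsto X=Y_AY_A^T$ is a multiple of $\det(X)^{(h-s-1)/2}\,dX$, see \cite[Theorem 2.1.14]{Mui82}.

(2) The map $G\mapsto(G_{AA},G_{BA},G/A)$ is a diffeomorphism on the set where $G_{AA}$ is positive definite, so it is bi-Lipschitz near $S_0$. There, the density in (1) is bounded above and away from zero.
\end{proof}

\section{Learning coefficients at generic covariance matrices}\label{section:generic}

Fix $0\le r\le k\le p$. Even for generic $L$, the fiber contains singular points other than those over $LL^T$, because raising $j$ diagonal entries raises the rank by at most $j$. We first show that all singular points arise in this way. We then treat them by induction on the number of redundant factors.

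\subsection{General loading matrices}

Let $L'\in\R^{(q+r)\times r}$ have all $(r\times r)$-minors non-zero. A \emph{Gale dual} of $L'$ is a matrix $U\in\R^{(q+r)\times q}$ whose columns form a basis of $\ker (L')^T$. A non-zero vector in this kernel has more than $r$ non-zero entries. Hence any $q$ rows of $U$ are independent, and
\begin{equation}\label{eq:small-support}
\rank\big(U^T\diag(\delta)U\big)=|\supp\delta|\qquad\text{if }|\supp\delta|\le q.
\end{equation}

\begin{defn}
A matrix $L\in\R^{p\times r}$ is \emph{general} if the following hold.
\begin{enumerate}
\item[(G1)] All $(r\times r)$-minors of $L$ are non-zero.
\item[(G2)] The map $\R^{p\times k}\times\R^p\to\cS^p$, $(\Lambda,\delta)\mapsto\Lambda\Lambda^T-LL^T-\diag(\delta)$, is a submersion at every zero with $|\supp\delta|>p-r$.
\item[(G3)] Let $0\le h\le q\le p-r$, and let $U$ be a Gale dual of any $q+r$ rows of $L$. The map $\R^{q\times h}\times\R^{q+r}\to\cS^q$, $(Y,\delta)\mapsto YY^T-U^T\diag(\delta)U$, is a submersion at every zero with $|\supp\delta|>q$.
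\end{enumerate}
\end{defn}

\begin{lemma}\label{lemma:general}
The general matrices contain a non-empty Zariski open subset of $\R^{p\times r}$.
\end{lemma}

\begin{proof}
The matrices that are not general form a semialgebraic set, so it suffices to show that this set has measure zero. We use the parametric form of Sard's theorem \cite[Chapter 2, \S3]{GP74}: if $0$ is a regular value of a smooth map $f(x,y)$, then it is a regular value of $f(\cdot,y)$ for almost every $y$. We also use that $X\mapsto RX^T+XR^T$ maps onto the symmetric matrices if $R$ has full row rank.

For (G2), regard $L$ as a further variable, and work on the open set where (G1) holds and $|\supp\delta|>p-r$. At a zero of the map, a vector $x$ with $x^T[\Lambda\ L]=0$ satisfies $\diag(\delta)x=0$. It therefore has at most $r$ non-zero entries, and $x^TL=0$ forces $x=0$. So $[\Lambda\ L]$ has full row rank, and $0$ is a regular value. Hence almost every $L$ satisfies (G2).

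For (G3), regard $U$ as a further variable, and work on the open set where all its maximal minors are non-zero and $|\supp\delta|>q$. There $U^T\diag(\delta)$ has full row rank. Hence almost every $U$ has the required property. The property depends only on the column space of $U$, so it holds on a set of full measure in the Grassmannian. The map $L'\mapsto\ker(L')^T$ from matrices of full rank to the Grassmannian is a submersion, and the claim follows.
\end{proof}

\subsection{Admissible families}

Fix a general $L$. The next definition describes a class of germs that is stable under rescaling and under Schur complements.

\begin{defn}
Let $0\le h\le k-r$ and $q=p-k+h$. Let $\Psi(\delta,w)$ be an analytic germ at the origin with values in $\cS^q$, where $\delta\in\R^{q+r}$ and $w$ is a vector of parameters. We call $\Psi$ \emph{admissible of level $h$} if
\[
\rank\Psi(\delta,w)\le|\supp\delta|\quad\text{and}\quad\Psi(\delta,0)=U^T\diag(\delta)U+O(\|\delta\|^2),
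\]
where $U$ is a Gale dual of some $q+r$ rows of $L$.
\end{defn}

The rank condition implies $\Psi(0,w)=0$. Put
\[
\gamma_h=\nu_q-(q+r)-\frac{qh}2=(p-k+h)a-r
\]
and, for $0<\eps\le1$,
\[
E_h(\eps)=
\begin{cases}
\eps^{-\gamma_h}&\text{if }\gamma_h>0,\\
\log(2/\eps)^h&\text{if $\gamma_h=0$ and $r=0$},\\
\log(2/\eps)&\text{if $\gamma_h=0$ and $r,h\ge1$},\\
1&\text{otherwise.}
\end{cases}
\]
For $h\ge1$, exactly one of the following cases occurs.
\begin{enumerate}
\item[(i)] $\gamma_h>0$. Then $a>0$, so there is $\gamma'<\gamma_h$ with $E_j(\eps)\lesssim\eps^{-\gamma'}$ for all $j<h$.
\item[(ii)] $\gamma_h<0$, or $\gamma_h=0$ and $r\ge1$. Then $E_j=1$ for all $j<h$. Indeed, $\gamma_j<0$ for these $j$, except that $\gamma_0=0$ when $k=p$ and $r=0$.
\item[(iii)] $\gamma_h=0$ and $r=0$. Then $a=0$, so $E_j(\eps)=\log(2/\eps)^j$ for all $j$.
\end{enumerate}
In all cases, $1\lesssim E_j\lesssim E_h$ for $j\le h$.

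\begin{prop}\label{prop:admissible}
Let $\Psi$ be admissible of level $h$. For every sufficiently small $\tau_0>0$,
\[
\int_{\|\delta\|\le\tau_0}W_{q,h}(\Psi(\delta,w);\eps)\,d\delta\asymp E_h(\eps)\qquad(\eps\to0),
\]
uniformly for $w$ near $0$.
\end{prop}

\begin{proof}
We use induction on $h$. Let $h=0$. By \eqref{eq:small-support}, a non-zero element of the kernel of $\delta\mapsto U^T\diag(\delta)U$ has more than $q$ non-zero entries. By (G3), this linear map is therefore injective or surjective. So $\Psi(\cdot,w)$ is an immersion or a submersion near $0$, and it vanishes at $0$. The integral is thus of order $\eps^{\min\{q+r,\nu_q\}-\nu_q}=E_0(\eps)$.

Now let $h\ge1$. The function $\widetilde\Psi(\delta,w,\tau)=\Psi(\tau\delta,w)/\tau$ is analytic for $\|\delta\|<2$ and $(w,\tau)$ near $0$. Its rank is at most $|\supp\delta|$, by continuity also at $\tau=0$, and $\widetilde\Psi(\delta,0,0)=U^T\diag(\delta)U$. Let $K=\{\frac12\le\|\delta\|\le1\}$. We claim that
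\begin{equation}\label{eq:shell}
\int_KW_{q,h}(\widetilde\Psi(\delta,w,\tau);\eps)\,d\delta\asymp E_{h-1}(\eps)\qquad(0<\eps\le1),
\end{equation}
uniformly for $(w,\tau)$ near $0$. As volumes are monotone in $\eps$, it suffices to treat small $\eps$.

Fix $\delta^0\in K$ with support $J$, put $j=|J|\ge1$ and $S_0=U^T\diag(\delta^0)U$, and consider the contribution of a small neighborhood of $\delta^0$. It is zero unless $S_0$ is positive semidefinite of rank at most $h$, which we now assume. If $j>q$, the contribution is $O(1)$ by (G3) and the implicit function theorem with parameters.

If $j\le q$, then $\rank S_0=j\le h$ by \eqref{eq:small-support}. Choose $A$ of size $j$ with $(S_0)_{AA}$ positive definite. Regard $\widetilde\Psi/A$ as a function of $(\delta_i)_{i\notin J}$ with parameters $(\delta_J-\delta^0_J,w,\tau)$. Its rank is $\rank\widetilde\Psi-j$, which is at most the number of non-zero $\delta_i$ with $i\notin J$. By \eqref{eq:differential}, its linear part at parameter zero is $(UP)^T\diag(\delta)\,UP$, where the columns of $P$ form a basis of
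\[
\ker S_0=\{x:(Ux)_J=0\}.
\]
The rows of $UP$ indexed by $J$ vanish, and the other rows form a Gale dual of the corresponding $q+r-j$ rows of $L$. So $\widetilde\Psi/A$ is admissible of level $h-j$. By Lemma~\ref{lemma:schur}(2), the induction hypothesis, and integration over $\delta_J$, the contribution is of order $E_{h-j}(\eps)$.

The upper bound in \eqref{eq:shell} now follows from the compactness of $K$. The lower bound comes from the interior point $\delta^0=(\frac34,0,\dots,0)$, at which $j=1$.

Finally, split $\{\|\delta\|\le\tau_0\}$ into the shells $\tau K$, where $\tau=2^{-i}\tau_0\ge\eps$, and a cube with side length of order $\eps$. Since $\Psi=O(\|\delta\|)$, the cube contributes a term of order $\eps^{q+r+qh/2-\nu_q}=\eps^{-\gamma_h}$. By \eqref{eq:scaling} and \eqref{eq:shell}, the whole integral is of order
\[
\eps^{-\gamma_h}+\sum_\tau\tau^{-\gamma_h}E_{h-1}(\eps/\tau).
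\]
In case (i), the sum is $O(\eps^{-\gamma_h})$. In case (ii), it is of order $1$ if $\gamma_h<0$ and of order $\log(2/\eps)$ if $\gamma_h=0$. In case (iii), it is of order $\log(2/\eps)^h$. Each time, the total is of order $E_h(\eps)$.
\end{proof}

\subsection{The generic formula}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Lemma~\ref{lemma:general}, we may take $L$ general. Let $M=LL^T+\diag(\delta^0)$ be a reduced matrix of rank at most $k$. Let $J$ be the support of $\delta^0$ and $j=|J|$. If $j>p-r$, then $V_M(\eps)\asymp\eps^{\nu_p}$ by (G2).

Suppose $j\le p-r$. By (G1), the columns of $L$ and the unit vectors indexed by $J$ are linearly independent. Hence $\rank M=r+j$ and $\ker M=\{x\in\ker L^T:x_J=0\}$. Choose $A$ of size $r+j$ with $M_{AA}$ positive definite. The matrix $LL^T+\diag(\delta)$ has rank at most $r+|\supp\delta|$. Together with \eqref{eq:differential}, this shows that $(LL^T+\diag(\delta))/A$ is admissible of level $k-r-j$, as a function of $(\delta_i)_{i\notin J}$ with parameters $\delta_J-\delta_J^0$. Lemma~\ref{lemma:schur}(2) and Proposition~\ref{prop:admissible} give
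\[
V_M(\eps)\asymp\eps^{\nu_p}E_{k-r-j}(\eps).
\]
Among all these volumes, the one with $j=0$ has the largest order. So the minimum in \eqref{eq:definition} is $\rho_k(LL^T)$, and by \eqref{eq:VM} it can be read off from $\eps^{\nu_p}E_{k-r}(\eps)$. It remains to note that
\[
\gamma_{k-r}=\frac{(p-k)(p-r)-(p+r)}2=\nu_p-2\bar\ell_{kr},
\]
and that for $r=0$ this number vanishes exactly when $k=p-1$.
\end{proof}

\section{Learning coefficients at arbitrary covariance matrices}\label{section:arbitrary}

In this section $k\le p-2$, so that $a>0$.

\subsection{The residual map}

Let $M$ be a reduced matrix of $\Sigma_0$ of rank $s\le k$. Choose $A\subseteq[p]$ of size $s$ with $M_{AA}$ positive definite, and let $B$ be its complement. For $t\in\R^A$, let $M(t)$ be obtained from $M$ by adding $t$ to the diagonal entries indexed by $A$. We define the \emph{residual map} and its threshold by
\[
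\phi_M(t)=\off\big(M(t)/A\big),\qquad(\theta_M,\mu_M)=\rlct_0(\phi_M).
\]
Put $q=p-s$, $h=k-s$, and
\[
b_s=\nu_p-(p-s)a,\qquad F_{q,h}(y)=\vol\{Y\in\R^{q\times h}:\|\off(YY^T)-y\|\le1\}.
\]
Apply Lemma~\ref{lemma:schur}(2) to \eqref{eq:VM} with $\delta=(t,\delta_B)$. The Schur complement is $M(t)/A+\diag(\delta_B)$, so integration over $\delta_B$ replaces the conditions on the diagonal by a factor of order $\eps^q$. Since $\nu_p-\nu_q+q+qh/2=b_s$, we get
\begin{equation}\label{eq:sandwich}
\eps^{b_s+\theta_M}\log(1/\eps)^{\mu_M-1}\lesssim V_M(\eps)\lesssim\eps^{b_s}\int F_{q,h}\Big(\frac{\phi_M(t)}{C\eps}\Big)\,dt.
\end{equation}
Here and below, $t$ ranges over a small neighborhood of $0$. For the lower bound, one keeps only the points with $\|Y\|\le c\sqrt\eps$ and $\|\phi_M(t)\|\le c\eps$ for a small constant $c$.

If $k=s$, then $F_{q,0}$ is the indicator function of $\{\|y\|\le1\}$, and both sides of \eqref{eq:sandwich} have the same order. Thus
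\begin{equation}\label{eq:rho-s}
\rho_s(M)=(d_s-s+\theta_M,\mu_M).
\end{equation}
In particular, $(\theta_M,\mu_M)$ does not depend on $A$. For general $k$, we record that
\begin{equation}\label{eq:bs}
b_s=d_s-s+\frac{(p-s)(k-s)}2=2\bar\ell_{ks}-s\quad\text{and}\quad b_{s+1}=b_s+a.
\end{equation}

Let $c_M$ be the dimension of the kernel of the differential of $\phi_M$ at $0$. By \eqref{eq:differential},
\begin{equation}\label{eq:corank}
c_M=\dim\{\delta\in\R^p:x^T\diag(\delta)y=0\text{ for all }x,y\in\ker M\}.
\end{equation}
Let $\Gamma$ be the graph on $[p]$ whose edges are given by the non-zero off-diagonal entries of $\Sigma_0$.

\begin{lemma}\label{lemma:residual}
Let $M$ be a reduced matrix of rank $s$.
\begin{enumerate}
\item We have $\theta_M\le s-c_M/2$. If $c_M=0$, then $(\theta_M,\mu_M)=(s,1)$.
\item If $\theta_M>s-1$, then $\vol\{t:\|\phi_M(t)-y\|\le\eps\}\lesssim\eps^{\theta_M}$, uniformly in $y$ and $\eps>0$.
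\item If $\phi_M\not\equiv0$, then $\theta_M\ge1$.
\item If $\phi_M\equiv0$, then $\Gamma$ has at least $p-s$ connected components.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $s-c_M$ components $x$ of $\phi_M$ with independent differentials, and complete them to coordinates $(x,z)$. Then $\phi_M(0,z)=O(\|z\|^2)$, so this map has threshold at most $c_M/2$ by Fact~\ref{fact:volume}. Now apply Fact~\ref{fact:rules}.

(2) By (1), we have $c_M\le1$. The condition $\|\phi_M-y\|\le\eps$ confines $x$ to a cube of side length $2\eps$, which settles the case $c_M=0$. If $c_M=1$, then $\phi_M(0,z)$ vanishes to a finite order $l$, because $\theta_M\neq s-1$. Hence $\theta_M=s-1+1/l$, and the $l$-th derivative in $z$ of some component of $\phi_M$ is bounded away from zero near the origin. For each $x$, Fact~\ref{fact:sublevel} confines $z$ to a set of measure $O(\eps^{1/l})$.

(3) For distinct $i,j\in B$, the $(i,j)$-component of $\phi_M$ is, up to a unit, the minor $P_{ij}(t)$ of $M(t)$ with rows $A\cup\{i\}$ and columns $A\cup\{j\}$. This polynomial is multi-affine, so Lemma~\ref{lemma:multiaffine} applies.

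(4) Suppose that two vertices of $B$ lie in the same component. Among all paths joining two distinct vertices of $B$, take a shortest one, say $i=v_0,v_1,\dots,v_l=j$. It has no chords, and its set $A'$ of interior vertices lies in $A$. Up to sign, the coefficient of $\prod_{u\in A\setminus A'}t_u$ in $P_{ij}$ is the determinant of the submatrix of $M$ with rows $v_0,\dots,v_{l-1}$ and columns $v_1,\dots,v_l$. This submatrix is triangular with non-zero diagonal. Hence $\phi_M\not\equiv0$.
\end{proof}

\subsection{A uniform volume estimate}

For a vector $y$, let $y_{(1)}\ge y_{(2)}$ be the two largest absolute values of its entries, with $y_{(2)}=0$ if there is only one entry. The second factor in the next lemma is what leads to the optimal range in Theorem~\ref{thm:main}.

\begin{lemma}\label{lemma:uniform}
Let $q-h=p-k$ and $0\le\beta<\min\{1,a\}$. Then, for all $y$,
\[
F_{q,h}(y)\lesssim(1+y_{(1)})^{-a}(1+y_{(2)})^{-\beta}.
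\]
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being clear. Let $h\ge1$. By symmetry, it suffices to consider matrices $Y$ whose first row is a longest one. Write $G=YY^T$ and $x=G_{11}$. Then $\|G\|\le x$, and $\|\off(G)-y\|\le1$ implies $y_{(1)}\le x+1$. The part with $x\le2$ has bounded volume and is empty unless $y_{(1)}\le3$. So we may assume
\[
x\ge x_0\coloneqq\max\{2,y_{(1)}-1\}\asymp1+y_{(1)}.
\]
For $2\le i<j\le q$, put $y'_{ij}(x)=y_{ij}-y_{1i}y_{1j}/x$. From $|G_{1i}|\le x$ and $|y_{1j}|\le2x$ we get $|G_{1i}G_{1j}-y_{1i}y_{1j}|\le3x$. Hence $\|\off(G/\{1\})-y'(x)\|\le4$. The entries $G_{1i}$ with $i\ge2$ range over intervals of length $2$. Since $(h-q-1)/2=-a-1$, Lemma~\ref{lemma:schur}(1) and the induction hypothesis bound the volume by a multiple of
\begin{equation}\label{eq:pivot}
\int_{x_0}^\infty x^{-a-1}F_{q-1,h-1}(y'(x)/4)\,dx\lesssim\int_{x_0}^\infty x^{-a-1}(1+\|y'(x)\|)^{-\beta}\,dx.
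\end{equation}
This is $O(x_0^{-a})$, which suffices if $y_{(2)}\le1$.

Let $y_{(2)}>1$. Either $|y_{ij}|\ge y_{(2)}$ for some $2\le i<j$, or the two largest entries of $y$ are $y_{1i}$ and $y_{1j}$ for some $2\le i<j$. As $x_0\le2y_{(1)}$, in both cases this pair satisfies
\[
|y_{ij}|+\frac{|y_{1i}y_{1j}|}X\ge\frac{y_{(2)}x_0}{2X}\qquad\text{for all }X\ge x_0.
\]
Lemma~\ref{lemma:multiaffine}, applied in the variable $X/x$, gives
\[
\int_X^{2X}x^{-a-1}|y'_{ij}(x)|^{-\beta}\,dx\lesssim X^{-a}\Big(\frac{X}{y_{(2)}x_0}\Big)^{\beta}.
\]
We sum over $X=x_0,2x_0,4x_0,\dots$. Since $\beta<a$, we find that \eqref{eq:pivot} is $O(x_0^{-a}y_{(2)}^{-\beta})$.
\end{proof}

\begin{prop}\label{prop:local}
Let $M$ be a reduced matrix of rank $s\le k$, and let $\rho_k(M)=(\lambda,m)$.
\begin{enumerate}
\item We have $\rho_k(M)\le(b_s+\theta_M,\mu_M)$ and $\lambda\ge b_s+\min\{\theta_M,a\}$. If $\theta_M<a$, then $\rho_k(M)=(b_s+\theta_M,\mu_M)$.
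\item If $a\ge\max\{s-1,1\}$, then $\lambda=b_s+\theta_M$. If $a>\max\{s-1,1\}$, then also $m=\mu_M$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $M$. The first inequality in (1) is the lower bound in \eqref{eq:sandwich}. For the other claims, we estimate $I(\eps)=\int F_{q,h}(\phi(t)/\eps)\,dt$. As $\phi$ is bounded, the index $i$ in the sums below is restricted by $2^i\lesssim1/\eps$.

(1) By Lemma~\ref{lemma:uniform} with $\beta=0$ and Fact~\ref{fact:volume},
\[
I(\eps)\lesssim\sum_{i\ge0}2^{-ia}\vol\{\|\phi\|\le2^i\eps\}\lesssim\eps^\theta\log(1/\eps)^{\mu-1}\sum_{i\ge0}2^{-i(a-\theta)}.
\]
The last sum is bounded if $\theta<a$, and it is $O(\eps^{a-\theta}\log(1/\eps))$ otherwise.

(2) If $\theta\le s-1$, the claim follows from (1). So let $s-1<\theta\le s$. For $0\le j\le i$, the set of vectors $y$ with $y_{(1)}\le2^i\eps$ and $y_{(2)}\le2^j\eps$ is covered by $O(2^{i-j})$ cubes of side length $2^j\eps$. By Lemma~\ref{lemma:residual}(2), its preimage under $\phi$ has volume $O(2^{i-j}(2^j\eps)^\theta)$. Lemma~\ref{lemma:uniform} therefore gives, for every $\beta\in[0,1)$,
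\[
I(\eps)\lesssim\sum_{0\le j\le i}2^{-ia-j\beta}\,2^{i-j}(2^j\eps)^\theta=\eps^\theta\sum_{0\le j\le i}2^{-(i-j)(a-1)}\,2^{-j(a+\beta-\theta)}.
\]
We have $a\ge1$ and $a+1\ge s\ge\theta$. So the last sum is $O(\eps^{\beta-1}\log(1/\eps)^2)$. Letting $\beta\to1$ shows $\lambda\ge b_s+\theta$. If $a>\max\{s-1,1\}$, then $a>1$, and $a+\beta>\theta$ for $\beta$ close to $1$. The sum is then bounded, and \eqref{eq:sandwich} yields $m=\mu=1$.
\end{proof}

\subsection{The cost of redundant factors}

It remains to compare reduced matrices of different ranks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\theta,\mu)$ be the minimum of $(\theta_M,\mu_M)$ over the reduced matrices of rank $r$. By \eqref{eq:rho-s} and \eqref{eq:bs},
\begin{equation}\label{eq:theta}
b_r+\theta=2\ell_r(\Sigma_0)+\frac{(p-r)(k-r)}2\quad\text{and}\quad\mu=m_r(\Sigma_0).
\end{equation}
Lemma~\ref{lemma:residual}(1) gives $\theta\le r$. Every reduced matrix has rank $s\ge r$, and $b_s\ge b_r$. Proposition~\ref{prop:local}(1) thus yields
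\[
b_r\le2\ell_k(\Sigma_0)\le b_r+\theta\le b_r+r.
\]
As $b_r+r=2\bar\ell_{kr}$, this proves (1).

For (2), put $a_0=\max\{r-1,1\}$. The two hypotheses on $p-k$ read $a\ge a_0$ and $a>a_0$. By Proposition~\ref{prop:local}(2), the minimum of $\rho_k$ over the reduced matrices of rank $r$ has first entry $b_r+\theta$, and it has second entry $\mu$ if $a>a_0$. Now let $M$ be a reduced matrix of rank $s$ with $r<s\le k$, and let $\rho_k(M)=(\lambda,m)$. It suffices to show that
\begin{equation}\label{eq:goal}
\lambda\ge b_r+\theta+(a-a_0).
\end{equation}

If $s\ge r+2$, then $\lambda\ge b_s\ge b_r+2a\ge b_r+a+1$. If $s=r+1$ and $\phi_M\not\equiv0$, then again $\lambda\ge b_r+a+1$, by Proposition~\ref{prop:local}(1) and Lemma~\ref{lemma:residual}(3). In both cases, \eqref{eq:goal} follows from $\theta\le r\le a_0+1$.

Finally, let $s=r+1$ and $\phi_M\equiv0$. Here $\lambda\ge b_r+a$, so we need $\theta\le a_0$. By Lemma~\ref{lemma:residual}(4), the graph $\Gamma$ has at least $p-r-1$ components. Let $M'$ be a reduced matrix of rank $r$, and let $A',B'$ be the index sets used to define $\phi_{M'}$. The matrix $M'$ is block diagonal with one block for each component of $\Gamma$. Every block is singular, since otherwise lowering one of its diagonal entries would produce a reduced matrix of rank $r-1$. Hence $B'$ meets every component. As $|B'|=p-r$, at most one pair of vertices of $B'$ lies in a common component. So at most one component of the map $\phi_{M'}$ is not identically zero. If its differential at $0$ is non-zero, then $\theta_{M'}=1$. Otherwise $c_{M'}=r$, and $\theta_{M'}\le r/2$ by Lemma~\ref{lemma:residual}(1). Thus $\theta\le\max\{1,r/2\}\le a_0$.
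\end{proof}

\section{Singularities at distinguished covariance matrices}\label{section:distinguished}

\subsection{The exact genericity assumption}

A matrix $L\in\R^{p\times r}$ satisfies the \emph{Anderson--Rubin condition} if, after deletion of any one row, it still contains two disjoint sets of $r$ independent rows. This is the classical sufficient condition for identifiability \cite[Theorem 5.1]{AR56}.

\begin{lemma}\label{lemma:AR}
Let $L$ satisfy the Anderson--Rubin condition, and let $\Sigma_0=\diag(\psi)+LL^T$ with $\psi\in\R^p_{>0}$. Then $M=LL^T$ is the only reduced matrix of rank at most $r$, and $c_M=0$.
\end{lemma}

\begin{proof}
Fix $i\in[p]$, and choose disjoint sets $A_1,A_2\subseteq[p]\setminus\{i\}$ that each index $r$ independent rows. Uniqueness follows as in \cite{AR56}: in a reduced matrix of rank at most $r$, the minor with rows $A_1\cup\{i\}$ and columns $A_2\cup\{i\}$ vanishes, and this determines the $i$-th diagonal entry. Moreover, $\ker M$ contains vectors $x$ and $y$ with $x_i=y_i=1$ that are supported on $A_1\cup\{i\}$ and $A_2\cup\{i\}$, respectively. Then $x^T\diag(\delta)y=\delta_i$, and \eqref{eq:corank} gives $c_M=0$.
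\end{proof}

\begin{cor}\label{cor:locus}
Let $\Sigma_0\in\cM_r\setminus\cM_{r-1}$, $k\ge r$ and $p-k\ge\max\{2r-1,3\}$. Then $\ell_k(\Sigma_0)=\bar\ell_{kr}$ if and only if the Jacobian of $\Sigma_r$ has rank $d_r$ at every point of $\Sigma_r^{-1}(\Sigma_0)$. This holds under the Anderson--Rubin condition. If it fails, then $\ell_k(\Sigma_0)\le\bar\ell_{kr}-\frac14$.
\end{cor}

\begin{proof}
Let $M=LL^T$ be a reduced matrix of rank $r$. The matrices $LX^T+XL^T$ are the symmetric matrices that vanish as bilinear forms on $\ker M$, and they form a space of dimension $d_r-p$. By \eqref{eq:corank}, the Jacobian of $\Sigma_r$ has rank $d_r-c_M$ at the corresponding point. By Theorem~\ref{thm:main} and \eqref{eq:theta}, we have $2\ell_k(\Sigma_0)=2\bar\ell_{kr}-r+\theta$. Now apply Lemma~\ref{lemma:residual}(1) and Lemma~\ref{lemma:AR}.
\end{proof}

For $r=1$ and $k\le p-3$, three non-zero loadings therefore suffice for \eqref{eq:lbar}. In \cite[Corollary 5.6]{DGK}, all loadings are assumed to be non-zero.

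\subsection{Sharpness of the main theorem}

\begin{prop}\label{prop:sharp}
Let $0\le r\le k\le p-2$.
\begin{enumerate}
\item Some $\Sigma_0\in\cM_r\setminus\cM_{r-1}$ has $\ell_k(\Sigma_0)=\bar\ell_{kr}-r/2$.
\item Let $1\le r<k$, $p\ge2r+1$ and $p-k<\max\{2r-1,3\}$. Then \eqref{eq:additive} fails for some $\Sigma_0\in\cM_r\setminus\cM_{r-1}$ whose loading matrix satisfies the Anderson--Rubin condition.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $M$ be the Laplacian matrix of the path on the vertices $1,\dots,r+1$, padded with zeros, and let $\Sigma_0=M+I$. In every reduced matrix, the submatrix with rows $1,\dots,r$ and columns $2,\dots,r+1$ is triangular and invertible. As $\rank M=r$, we have $\Sigma_0\in\cM_r\setminus\cM_{r-1}$. With $A=[r]$ we get $\phi_M\equiv0$, so $2\ell_k(\Sigma_0)\le b_r=2\bar\ell_{kr}-r$. Equality follows from Theorem~\ref{thm:main}(1).

(2) Label $2r+1$ of the variables by $0,1,1',\dots,r,r'$. Let $e_0,\dots,e_r$ be orthonormal, and put
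\[
x_0=e_0,\qquad x_i=x_{i'}=e_0+e_i\quad(1\le i\le r).
\]
Assign the zero vector to the other variables. Let $M$ be the Gram matrix of these $p$ vectors, which has rank $r+1$, and let $\Sigma_0=M+I$.

The vector $\bar x_0=(x_1+\dots+x_r)/(r+1)$ has inner product $1$ with each of $x_1,\dots,x_r$, and its squared length is $r/(r+1)$. Replacing $x_0$ by $\bar x_0$ thus gives a reduced matrix of rank $r$. Its loading matrix satisfies the Anderson--Rubin condition, because $\bar x_0$ can replace any one vector of the basis $x_1,\dots,x_r$. By Lemma~\ref{lemma:AR}, we have $\Sigma_0\in\cM_r\setminus\cM_{r-1}$ and $\theta=r$ in \eqref{eq:theta}.

Now consider $M$ with $A=\{0,1,\dots,r\}$. If $t_0=0$, then $M(t)/\{0\}$ is block diagonal, and its non-zero blocks are indexed by the pairs $\{i,i'\}$. So $\phi_M$ vanishes on the hyperplane $t_0=0$, and $\theta_M\le1$. If $r=1$, then $\phi_M\equiv0$ and $\theta_M=0$. In both cases $\theta_M\le r-a_0$, where $a_0=\max\{r-1,1\}>a$. By Proposition~\ref{prop:local}(1),
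\[
2\ell_k(\Sigma_0)\le b_r+a+r-a_0<b_r+\theta.\qedhere
\]
\end{proof}

\begin{remark}
For $(p,k,r)=(8,4,3)$, the matrix in (2) has $\ell_4(\Sigma_0)\le62/4$, whereas $\bar\ell_{43}=63/4$. So the Anderson--Rubin condition alone does not imply \eqref{eq:lbar}, even if $d_k\le p(p+1)/2$.

For $r=2$ and $p=k+3\ge6$, the same construction shows that the orders can differ on the boundary of the range. The only non-zero component of $\phi_M$ is then $t_0t_1t_2$ times a unit, so $\rho_k(M)\le(b_2+2,3)$. Since $2\ell_k(\Sigma_0)=b_2+2$ by Theorem~\ref{thm:main}, we get $m_k(\Sigma_0)\ge3$, while $m_2(\Sigma_0)=1$. We do not determine the order for arbitrary $\Sigma_0$ on this boundary, nor the exact learning coefficient for arbitrary $\Sigma_0$ beyond it.
\end{remark}

\subsection{Universality}

We encode a polynomial system in a residual map. Unwanted components are turned into free coordinates by means of additional diagonal entries. This use of Schur complements is taken from \cite{TVX22}.

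\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We first simplify $\cJ$. Adjoin a variable $\xi'$ together with a generator $\xi'-g$, where $g$ is a linear form or the square of a variable. By Fact~\ref{fact:rules}, this raises both $N$ and $\lambda$ by one and preserves $m$. Since $4xy=(x+y)^2-(x-y)^2$, finitely many such steps make all the original generators linear modulo the new ones. So we may assume that $\cJ$ is generated by
\[
f_i=\sum_{j=1}^N(\alpha_{ij}\xi_j+\beta_{ij}\xi_j^2),\qquad i=1,\dots,u,\quad u\ge1.
\]

Next, we produce squares. Consider the positive definite matrices of the form
\[
\begin{pmatrix}1+t_1&-1\\-1&2+t_2\end{pmatrix}=\begin{pmatrix}x&z\\z&y\end{pmatrix}^{-1}.
\]
Here $xy=z^2+z$, $t_1=y/z-1$ and $t_2=(z+1)/y-2$. Hence $\xi=z-1>-1$ and $\eta=y-1>-1$ are analytic coordinates on this set of matrices, centered at $t=0$. On $\eta=0$, we have
\begin{equation}\label{eq:gadget}
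x=2+3\xi+\xi^2,\qquad t_1=-\frac{\xi}{1+\xi},\qquad t_2=\xi.
\end{equation}
Let $H(t)$ be the direct sum of $N$ such blocks, with coordinates $(\xi_j,\eta_j)$, and let $R(t)=H(t)^{-1}-H(0)^{-1}$. We define $u+N$ pairs of vectors $v_i,v_i'\in\R^{2N}$. For $i\le u$, the $j$-th block of $v_i$ is $(1,0)$ and the $j$-th block of $v_i'$ is $(\beta_{ij},\alpha_{ij}-3\beta_{ij})$. The vector $v_{u+j}=v_{u+j}'$ has $j$-th block $(0,1)$ and is zero elsewhere. Then
\begin{equation}\label{eq:pairs}
v_{u+j}^TR(t)v_{u+j}'=\eta_j,\qquad\text{and}\qquad v_i^TR(t)v_i'=f_i(\xi)\quad\text{if $i\le u$ and $\eta=0$.}
\end{equation}

Let $V$ be the matrix whose columns are these $q=2(u+N)$ vectors, and let $B$ index its columns. Let $\cE$ be the set of two-element subsets of $B$ other than the $u+N$ pairs above, and let $Q\in\R^{\cE\times B}$ be its incidence matrix. With an index set $A$ of size $r=2N+|\cE|$, define a positive semidefinite matrix $M$ of rank $r$ by
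\[
M_{AA}=\begin{pmatrix}H(0)&0\\0&I\end{pmatrix},\qquad M_{AB}=\begin{pmatrix}V\\Q\end{pmatrix},\qquad M_{BB}=M_{BA}M_{AA}^{-1}M_{AB}.
\]
Since $q\ge4$, we have $r>|\cE|=q(q-2)/2\ge q$, so $p\ge r+q$. Pad $M$ with zeros to size $p$, and put $\Sigma_0=M+\kappa I$ for a small $\kappa>0$.

Apart from components that vanish identically,
\[
\phi_M(t)=\off\Big(Q^T\diag\Big(\frac{t_e}{1+t_e}\Big)_{e\in\cE}\,Q-V^TR(t)V\Big).
\]
The variable $t_e$ occurs only in the component indexed by $e$, and this component can replace $t_e$ as a local coordinate. The other components are given by \eqref{eq:pairs}, up to sign. Consider a zero $t$ of $\phi_M$ at which $M(t)_{AA}$ is positive definite. It has $\eta=0$, and Fact~\ref{fact:rules} gives
\begin{equation}\label{eq:encoded}
\rlct_t(\phi_M)=(|\cE|+N,0)+\rlct_\xi(\cJ)=(r-N,0)+\rlct_\xi(\cJ).
\end{equation}

Now let $M'$ be any reduced matrix of $\Sigma_0$. Then $M'_{AA}=M(t)_{AA}$ for a vector $t$ with all entries less than $\kappa$. This matrix is block diagonal with blocks of size one and two. As $M'$ is positive semidefinite, a null vector of a block extends by zeros to a null vector of $M'$. But the rows of $M_{AB}$ that belong to one block are independent. Hence $M'_{AA}$ is positive definite, and $\Sigma_0\in\cM_r\setminus\cM_{r-1}$.

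If $\rank M'=r$, then $\phi_M(t)=0$ and $(\theta_{M'},\mu_{M'})=\rlct_t(\phi_M)$. By \eqref{eq:gadget}, the bounds on $t$ imply $\|\xi\|<\kappa$. For small $\kappa$, Fact~\ref{fact:rules} shows that \eqref{eq:encoded} is minimal at $\xi=0$, which is attained by $M'=M$. So $(\theta,\mu)=(r-N+\lambda,m)$ in \eqref{eq:theta}. As $p-k\ge2r\ge4$, Theorem~\ref{thm:main}(2) gives
\[
(2\ell_k(\Sigma_0),m_k(\Sigma_0))=(b_r+\theta,\mu)=(2\bar\ell_{kr}-N+\lambda,m).\qedhere
\]
\end{proof}

\begin{remark}
The ideal $\langle(\xi_1\cdots\xi_m)^b\rangle$ has threshold $(1/b,m)$. So learning coefficients of factor analysis models have arbitrarily large denominators, and every order occurs.

The bound $p(p+1)/4$ of Theorem~\ref{thm:generic} does not extend to all $\Sigma_0$. Indeed, the computation of $\theta$ above only needs $p\ge r+q$. For $p=r+q$ and $\cJ=\langle\xi_1^2+\dots+\xi_N^2\rangle$, it gives $\theta=\binom q2-1+N/2$. Since $d_r-r=\nu_p-\binom q2$, equation \eqref{eq:rho-s} yields $\ell_r(\Sigma_0)=p(p+1)/4+(N-2)/4$.
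\end{remark}

\begin{thebibliography}{DGK$^+$25}

\bibitem[AR56]{AR56} T.~W. Anderson and H.~Rubin, \emph{Statistical inference in factor analysis}, Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability, vol.~V, University of California Press, 1956, pp.~111--150.

\bibitem[AW05]{AW05} M.~Aoyagi and S.~Watanabe, \emph{Stochastic complexities of reduced rank regression in Bayesian estimation}, Neural Networks \textbf{18} (2005), 924--933.

\bibitem[BMW24]{BMW24} D.~Bath, M.~Musta\c{t}\u{a}, and U.~Walther, \emph{Singularities of square-free polynomials}, arXiv:2412.11309, 2024.

\bibitem[CCW99]{CCW99} A.~Carbery, M.~Christ, and J.~Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem[DGK$^+$25]{DGK} M.~Drton, E.~Gross, D.~Kosta, A.~Leykin, A.~McCormack, S.~Sullivant, and D.~Windisch, \emph{Singular learning theory for factor analysis}, arXiv:2511.15419, 2025.

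\bibitem[DMW26]{DMW26} M.~Drton, A.~McCormack, and D.~Windisch, \emph{Asymptotics for model selection in probabilistic principal component analysis}, arXiv:2608.23513, 2026.

\bibitem[DP17]{DP17} M.~Drton and M.~Plummer, \emph{A Bayesian information criterion for singular models}, J. R. Stat. Soc. Ser. B \textbf{79} (2017), 323--380.

\bibitem[DSS07]{DSS07} M.~Drton, B.~Sturmfels, and S.~Sullivant, \emph{Algebraic factor analysis: tetrads, pentads and beyond}, Probab. Theory Related Fields \textbf{138} (2007), 463--493.

\bibitem[GP74]{GP74} V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, 1974.

\bibitem[Lin17]{Lin17} S.~Lin, \emph{Ideal-theoretic strategies for asymptotic approximation of marginal likelihood integrals}, J. Algebr. Stat. \textbf{8} (2017), 22--55.

\bibitem[LUSB14]{LUSB14} S.~Lin, C.~Uhler, B.~Sturmfels, and P.~B\"uhlmann, \emph{Hypersurfaces and their singularities in partial correlation testing}, Found. Comput. Math. \textbf{14} (2014), 1079--1116.

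\bibitem[Mui82]{Mui82} R.~J. Muirhead, \emph{Aspects of multivariate statistical theory}, Wiley, 1982.

\bibitem[Sha82]{Sha82} A.~Shapiro, \emph{Rank-reducibility of a symmetric matrix and sampling theory of minimum trace factor analysis}, Psychometrika \textbf{47} (1982), 187--199.

\bibitem[TVX22]{TVX22} L.~Tun\c{c}el, S.~A. Vavasis, and J.~Xu, \emph{Computational complexity of decomposing a symmetric matrix as a sum of positive semidefinite and diagonal matrices}, arXiv:2209.05678, 2022.

\bibitem[Wat09]{Wat09} S.~Watanabe, \emph{Algebraic geometry and statistical learning theory}, Cambridge University Press, 2009.

\bibitem[Xie26]{Xie26} Y.~Xie, \emph{Sharp FRS and singularity thresholds for off-diagonal Gram maps}, arXiv:2610.02585, 2026.

\end{thebibliography}

\end{document}
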